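# Exact emission line of a three-level quantum dot in a cavity at the incoherent-pump threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The light emitted by a quantum dot in a microcavity depends on how the dot and the cavity are pumped. A recent calculation for an incoherently pumped three-level dot closes the equations of motion at linear order and finds three spectral poles at every pump strength. Here the same master equation is treated without a closure or a photon cutoff. We determine exactly when a steady state exists, and we obtain the emission line in closed form as the cavity pump $P_a$ approaches the cavity loss $\gamma_a$. Two explicit numbers control the answer: a saturated absorption rate $\nu$ and a complex phase-diffusion constant $\Lambda$. The line is a hypergeometric ladder of poles with widths proportional to $\gamma_a-P_a$. At $P_a=\gamma_a$, the dot stabilizes the cavity if and only if $\nu>1$. For $\nu>2$ the field correlation then decays as $t^{2-\nu}$, with an explicit amplitude. Quantum interference changes these exponents in a V-type dot, but not in a dot with two commuting excitons.

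## I. Introduction

The spectrum of an emitter records how it exchanges energy with light. A strong laser splits the fluorescence of a two-level system into the Mollow triplet [1]. In a semiconductor microcavity the excitation is usually incoherent, and it feeds both the dot and the cavity mode [2,3]. The cavity pump describes, for example, weakly coupled spectator dots [4].

Iliat [5] studied a three-level dot in this setting, including interference between its two decay paths. The main result of that work is a three-Lorentzian formula for the spectrum, obtained by dropping the nonlinear correlators. The formula is evaluated on both sides of the threshold $P_a=\gamma_a$.

Several methods go beyond the linear closure. Del Valle, Laussy and Tejedor solved the two-level hierarchy numerically by truncation [3]. Approximate analytical theories describe lasing under exciton pumping [6,7]. More recently, Hartmann expressed the steady states and spectra of few-emitter lasers through matrix continued fractions, and treated multilevel emitters as well [8]. His convergence theorem concerns the stationary state of an unpumped cavity, and his spectra are evaluated numerically. To our knowledge, no earlier work gives the line shape at the cavity-pump threshold, where the number of relevant photon states diverges.

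Two other results are close to ours. Mok found power-law number distributions for an oscillator with balanced multiphoton gain and loss [9]. Algebraic correlations are also known for classical diffusion in a logarithmic potential [10,11]. We show that a saturated dot produces such a diffusion for the cavity field, together with phase noise, and we prove that it determines the spectrum of the full quantum model.

Section II states the model and the results. Section III describes the saturated dot through its dressed states. Section IV treats the photon statistics, and Sec. V bounds the decay of field correlations. The spectra are calculated and discussed in Sec. VI. Appendix A evaluates $\nu$ and $\Lambda$.

## II. Fluorescence Spectrum under Cavity Pumping

### A. Model

In the frame rotating at the cavity frequency $\omega_a$, the Hamiltonian is

$$H=H_d+a^\dagger J+aJ^\dagger,\qquad H_d=\sum_i\Delta_i\sigma_i^\dagger\sigma_i,\qquad J=\sum_i g_i\sigma_i ,\tag{1}$$

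where $\Delta_i=\omega_{\sigma_i}-\omega_a$ and $i=1,2$. With $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, the master equation of Ref. [5] is $\dot\rho=\mathcal L\rho$, where

$$\mathcal L\rho=-i[H,\rho]+\gamma_a\mathcal D[a]\rho+P_a\mathcal D[a^\dagger]\rho+\sum_{ij}\gamma_{ij}\Big(\sigma_j\rho\sigma_i^\dagger-\tfrac12\{\sigma_i^\dagger\sigma_j,\rho\}\Big)+\sum_iP_i\mathcal D[\sigma_i^\dagger]\rho .\tag{2}$$

Here $\gamma_{ii}=\gamma_i$ and $\gamma_{12}=\gamma_{21}=\beta\sqrt{\gamma_1\gamma_2}$, with $|\beta|\le1$. We take $g_i,\gamma_i,P_i,\gamma_a,P_a>0$.

Reference [5] describes a V-type dot but calculates with two commuting excitons, so we treat both.

* In the **two-exciton dot**, $\sigma_1$ and $\sigma_2$ lower two distinct two-level systems.
* In the **V-type dot**, $\sigma_i=|0\rangle\langle i|$. We exclude the single case $\beta=1$, $g_1^2\gamma_2=g_2^2\gamma_1$, in which the state uncoupled from the cavity does not decay.

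Let $M=\sum_i\sigma_i^\dagger\sigma_i$ and $\hat N=a^\dagger a+M$. Averaging over the rotations $e^{i\phi\hat N}$ turns any steady state into one that commutes with $\hat N$. "Steady state" will always mean a state of this kind, and $p_N$ denotes the probability that $\hat N=N$. The cavity spectrum is

$$S_a(\omega)=\frac1{\pi n_a}\operatorname{Re}\int_0^\infty G(t)e^{i(\omega-\omega_a)t}dt,\qquad G(t)=\langle a^\dagger(0)a(t)\rangle,\quad n_a=G(0).\tag{3}$$

The dot spectra $S_{\sigma_i}$ are defined in the same way from $\langle\sigma_i^\dagger(0)\sigma_i(t)\rangle$.

### B. Results

For the two-exciton dot, define

$$\nu=\frac1{2\gamma_a}\sum_i(\gamma_i-P_i),\qquad 
\Lambda=\frac14+\frac1{2\gamma_a}\sum_i\frac{g_i^2-i\Delta_i(\gamma_i-P_i)}{\gamma_i+P_i}.\tag{4}$$

For the V-type dot, put $g=(g_1^2+g_2^2)^{1/2}$ and introduce the bright and dark states

$$|B\rangle=(g_1|1\rangle+g_2|2\rangle)/g,\qquad |D\rangle=(g_2|1\rangle-g_1|2\rangle)/g .$$

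Write $\gamma_B,\gamma_D,\gamma_{BD}$ for the entries of the matrix $(\gamma_{ij})$ in this basis, and do the same for $\operatorname{diag}(P_i)$ and $\operatorname{diag}(\Delta_i)$. With

$$n_B=\frac{\gamma_D}{2\gamma_D+P_D},\qquad n_D=\frac{P_D}{2\gamma_D+P_D},\qquad \Gamma_B=\gamma_B+P_1+P_2,$$

define

$$\nu=\frac{n_B(\gamma_B-P_B)}{\gamma_a},\qquad
\Lambda=\frac14+\frac{n_B}{\gamma_a\Gamma_B}\Big[g^2-i\Delta_B(\gamma_B-P_B)-2i\Delta_{BD}(\gamma_{BD}-P_{BD})\Big].\tag{5}$$

Set $\Gamma_a=\gamma_a-P_a$ and $\varepsilon=\Gamma_a/\gamma_a$. Limits in $\varepsilon$ are taken by varying $P_a$ alone. The symbol $\Gamma(\cdot)$ denotes Euler's function.

**Theorem 1.** *A steady state exists if and only if either $P_a<\gamma_a$, or $P_a=\gamma_a$ and $\nu>1$. It is then unique. For small $\varepsilon\ge0$, there is a number $A=A(\varepsilon)>0$ such that, for all $N\ge1$,*

$$p_N=A\,N^{-\nu}(1-\varepsilon)^N\exp\!\big[O\big(N^{-1/4}+\varepsilon^{1/4}+\varepsilon^{1/2}|\ln\varepsilon N|\big)\big].\tag{6}$$

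*The terms containing $\varepsilon$ in the error are absent at $\varepsilon=0$.*

Normalization gives $A\sim\varepsilon^{1-\nu}/\Gamma(1-\nu)$ for $\nu<1$. For $\nu>1$, $A$ is bounded above and away from zero. For $\nu<2$, Eq. (6) also gives $n_a\sim A\,\Gamma(2-\nu)\,\varepsilon^{\nu-2}$. At threshold, $n_a$ is finite exactly when $\nu>2$.

To describe the line, define

$$\alpha=\sqrt{\nu^2+4\Lambda},\quad s=\frac{\nu+\alpha}2,\quad h=s-\nu+\frac32,\quad 
w_j=\frac{\Gamma(h)^2}{\Gamma(1+\alpha)}\,\frac{[(s-\frac12)_j]^2}{j!\,(1+\alpha)_j},\tag{7}$$

where $(z)_j$ is the rising factorial and $\operatorname{Re}\alpha>0$. Since $\operatorname{Re}\Lambda>1/4$, we have $\operatorname{Re}\alpha>\sqrt{1+\nu^2}$.

**Theorem 2.**

*(a) For every $\nu$ and every fixed $\tau>0$, as $\varepsilon\downarrow0$,*

$$\frac{G(\tau/\Gamma_a)}{A\varepsilon^{\nu-2}}\to\Phi(\tau)=\frac{\Gamma(h)^2}{\Gamma(1+\alpha)}\,e^{-s\tau}\,{}_2F_1\big(s-\tfrac12,s-\tfrac12;1+\alpha;e^{-\tau}\big).\tag{8}$$

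*(b) If $\nu<3$, then as $\varepsilon\downarrow0$, uniformly over all real $y$,*

$$S_a(\omega_a+\Gamma_ay)=\frac{A\varepsilon^{\nu-2}}{\pi n_a\Gamma_a}\Bigg[\operatorname{Re}\sum_{j=0}^\infty\frac{w_j}{s+j-iy}+o(1)\Bigg].\tag{9}$$

*For $\nu<2$ the prefactor can be replaced by $[\pi\Gamma_a\Gamma(2-\nu)]^{-1}$. In that case $\Gamma_aS_a$ also converges in $L^1(dy)$, so the limiting line carries all of the emitted power.*

*(c) If $P_a=\gamma_a$ and $\nu>2$, then as $t\to\infty$,*

$$G(t)\sim A\,\mathcal K\,(\gamma_at)^{2-\nu},\qquad \mathcal K=\Gamma(\nu-2)\frac{\Gamma(h)^2}{\Gamma(s-\frac12)^2}.\tag{10}$$

**Theorem 3.** *Let $\nu<1$, and regard $S_{\sigma_i}$ as a probability distribution for $\omega$. As $\varepsilon\downarrow0$, the variable $\sqrt\varepsilon\,(\omega-\omega_a)$ converges in distribution to $\xi\sqrt x$. Here $x$ has density $x^{-\nu}e^{-x}/\Gamma(1-\nu)$, and $\xi$ is independent of $x$.*

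* *For the two-exciton dot, $\xi$ equals $0$ with probability $\frac12$, and each of $\pm2g_i$ with probability $\frac14$.*
* *For the V-type dot, the values $0$, each of $\pm g$, and each of $\pm2g$ have relative weights $2n_Bg_i^2$, $2n_D(g^2-g_i^2)$ and $n_Bg_i^2$.*

## III. Dressed States of the Saturated Dot

In the proofs we set $\gamma_a=1$ and $q=P_a=1-\varepsilon$. For small $\varepsilon$, the positive constants $c,C$ do not depend on $N$ or $\varepsilon$. The operator norm is $\|\cdot\|$.

Let $\mathcal L_d$ be the generator of the uncoupled dot, including $H_d$. Diagonalizing $(\gamma_{ij})$ gives its jump operators $L_k$, with the rates absorbed. Each $L_k$ changes $M$ by $m_k=\pm1$. Put

$$R_\pm=\sum_{m_k=\pm1}L_k^\dagger L_k,\qquad R=R_--R_+ .$$

A field of amplitude $r$ acts on the dot through $rX$, where $X=J+J^\dagger$. The eigenvectors of $X$ are the dressed states. Define $\mathcal CY=i[X,Y]$, and let $\Pi$ be the time average of $e^{t\mathcal C}$. This is the projection onto $\ker\mathcal C$ along the range of $\mathcal C$. Let $\bar{\mathcal L}$ be the time average of $\mathcal L_d$ in the interaction picture of $X$.

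Appendix A shows that $\bar{\mathcal L}$ has the stationary state

$$\rho_\infty=\tfrac14\mathbb 1\ \ \text{(two-exciton)},\qquad 
\rho_\infty=n_B\big(|0\rangle\langle0|+|B\rangle\langle B|\big)+n_D|D\rangle\langle D|\ \ \text{(V-type)}.$$

This state is positive definite and commutes with $X$. Its expectations are written $\langle\cdot\rangle_\infty$, and $\langle X\rangle_\infty=0$.

For any Lindblad generator with jump operators $L$, direct multiplication gives the identity [12]

$$\mathcal L^\dagger(Y^\dagger Y)-(\mathcal L^\dagger Y^\dagger)Y-Y^\dagger\mathcal L^\dagger Y=\sum_L[L,Y]^\dagger[L,Y].\tag{11}$$

**Lemma 1.**

*(i) Only scalars commute with all $L_k$. The operators $L_k(t)=e^{t\mathcal C}L_k$ generate the full matrix algebra of the dot.*

*(ii) There is $\mu>0$ such that $\operatorname{Re}\langle Y^\dagger\bar{\mathcal L}^\dagger Y\rangle_\infty\le-\mu\langle Y^\dagger Y\rangle_\infty$ whenever $\langle Y\rangle_\infty=0$.*

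*(iii) If $\langle Y\rangle_\infty=0$, there are matrices $Y_0\in\ker\mathcal C$ and $Y_1$ with $\mathcal L_d^\dagger Y_0+\mathcal CY_1=Y$.*

*Proof.* (i) For two excitons, the span of the $L_k$ contains $\sigma_1^\dagger$, $\sigma_2^\dagger$ and a combination $L=u_1\sigma_1+u_2\sigma_2$ with $u_1u_2\ne0$. The commutators $[[\sigma_i^\dagger,L],L]=-2u_i^2\sigma_i$ then generate the rest of the algebra.

For the V-type dot, an operator commuting with both $|i\rangle\langle0|$ acts as one scalar on $|1\rangle$, $|2\rangle$ and $\langle0|$. Commutation with a decay operator $|0\rangle\langle v|$ makes $|0\rangle$ an eigenvector, so the operator is scalar. The flow $e^{t\mathcal C}$ carries $|B\rangle\langle0|$ to $|0\rangle\langle B|$. Since $\gamma_D>0$, some decay operator has $\langle v|D\rangle\ne0$. The span of the $L_k(t)$ therefore contains all $\sigma_i$ and $\sigma_i^\dagger$.

(ii) By Eq. (11), $-2\operatorname{Re}\langle Y^\dagger\bar{\mathcal L}^\dagger Y\rangle_\infty$ is the time average of $\sum_k\langle[L_k(t),Y]^\dagger[L_k(t),Y]\rangle_\infty$. By (i), this quadratic form vanishes only on scalars.

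(iii) On $\ker\mathcal C$ we have $\Pi\mathcal L_d^\dagger=\bar{\mathcal L}^\dagger$. By (ii), this map is invertible on the elements of zero mean. Solve $\Pi\mathcal L_d^\dagger Y_0=\Pi Y$. Then $Y-\mathcal L_d^\dagger Y_0$ lies in the range of $\mathcal C$. ∎

Appendix A gives an explicit solution of

$$\mathcal L_d^\dagger U_0+\mathcal CU_1=X,\qquad \mathcal CU_0=0,\qquad [U_0,\rho_\infty]=0,\tag{12}$$

and shows that Eqs. (4) and (5) amount to

$$\nu=\langle R\rangle_\infty,\qquad \Lambda=\tfrac14-\tfrac14\langle XU_0\rangle_\infty-\tfrac i2\langle\mathcal L_d^\dagger U_1\rangle_\infty .\tag{13}$$

Thus $\nu$ is the net rate at which the saturated dot removes excitations. The three terms of $\Lambda$ are the phase noise of the cavity, the phase noise from jumps between dressed states, and the frequency pulling. The second effect is familiar from the single-emitter laser [6].

## IV. Photon Statistics

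Identify the eigenspace $\mathcal H_N$ of $\hat N$ with the span of the dot states having $M\le N$. This is the whole dot space once $N\ge M_0=\|M\|$. The map $a:\mathcal H_N\to\mathcal H_{N-1}$ becomes the matrix $b_N=\sqrt{N-M}$. With $r=\sqrt N$ and $Z=MJ+J^\dagger M$, the Hamiltonian on $\mathcal H_N$ is

$$H_N=H_d+b_NJ+J^\dagger b_N=H_d+rX-\frac{Z}{2r}+O(r^{-3}).\tag{14}$$

The blocks $\rho_N$ of a steady state satisfy

$$\begin{aligned}0={}&-i[H_N,\rho_N]+b_{N+1}\rho_{N+1}b_{N+1}-\tfrac12\{b_N^2,\rho_N\}+q\,b_N\rho_{N-1}b_N-\tfrac q2\{b_{N+1}^2,\rho_N\}\\&+\sum_k\Big(L_k\rho_{N-m_k}L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho_N\}\Big).\end{aligned}\tag{15}$$

Call any nonzero, positive semidefinite solution of Eq. (15) a *stationary weight*, and write $p_N=\operatorname{Tr}\rho_N$.

The evolution $e^{t\mathcal L}$ is defined, as usual, by its expansion in quantum jumps [13]. It preserves the trace, because the jump rate on $\mathcal H_N$ is $O(N+1)$ and each jump changes $N$ by one. A stationary weight of trace one dominates every partial sum of the jump expansion applied to it. Hence $e^{t\mathcal L}\rho\le\rho$, and trace preservation forces equality. Steady states are therefore exactly the stationary weights of trace one.

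### A. Stationary weights

Summing the traces of Eq. (15) up to $N$ gives the flux balance

$$\operatorname{Tr}\big[(qb_{N+1}^2+R_+)\rho_N\big]=\operatorname{Tr}\big[(b_{N+1}^2+R_-)\rho_{N+1}\big].$$

It follows that $p_N\le C(N+1)p_{N+1}$ for all $N$, and that $p_{N+1}\le Cp_N$ for $N\ge M_0$. In particular $p_{M_0}>0$. Let $\langle\cdot\rangle_N$ denote expectations in $\varrho_N=\rho_N/p_N$. For $N\ge M_0$,

$$\frac{p_{N+1}}{p_N}=q\,\frac{N+1-\langle M\rangle_N+\langle R_+\rangle_N/q}{N+1-\langle M\rangle_{N+1}+\langle R_-\rangle_{N+1}}=q\,[1+O(1/N)].\tag{16}$$

A stationary weight always exists. Remove the upward jumps from $\mathcal H_K$, take a steady state of the resulting finite system, and rescale it so that $p_{M_0}=1$. The flux balance bounds each block uniformly in $K$. A diagonal subsequence therefore converges to a solution of Eq. (15).

Every block of a stationary weight is positive definite. To see this, let $\mathcal Z$ be the algebraic direct sum of the kernels, and take $\psi\in\ker\rho_N$. The expectation of Eq. (15) in $\psi$ is a sum of nonnegative terms, so $\mathcal Z$ is invariant under $a$, $a^\dagger$ and every $L_k^\dagger$. Hence $\mathcal Z$ is the span of the Fock states tensored with a dot subspace $\mathcal V$.

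Applying Eq. (15) to $\psi$ now shows that $\mathcal Z$ is also invariant under $-iH+\frac12\sum_LL^\dagger L$, where the sum includes the cavity jumps. Apply this operator to $|1\rangle\otimes v$, with $v\in\mathcal V$, and read off the zero- and two-photon components. This gives $J^\dagger v,Jv\in\mathcal V$. Thus $\mathcal V$ is invariant under all $L_k(t)^\dagger$. By Lemma 1(i), and since the weight is nonzero, $\mathcal V=0$.

### B. State of the dot at large photon number

**Lemma 2.** *For small $\varepsilon\ge0$, every stationary weight satisfies*

$$\|\varrho_N-\rho_\infty\|\le C(N^{-1/4}+\varepsilon^{1/2})\qquad(N\ge M_0),$$

*and $\rho_N\ge cp_N\mathbb 1$ and $c\le p_{N+1}/p_N\le C$ for all $N$.*

*Proof.* Define

$$\mathcal Bf_N=qN(f_{N+1}-f_N)+N(f_{N-1}-f_N),\qquad d_N=\|\varrho_{N+1}-\varrho_N\|+\|\varrho_{N-1}-\varrho_N\|.$$

Divide Eq. (15) by $p_N$, and pair the cavity terms that contain the same $b$. Use Eqs. (14) and (16), together with $b_NYb_N=NY-\frac12\{M,Y\}+O(\|Y\|/N)$. The result is

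$$\mathcal B\varrho_N-ir[X,\varrho_N]+\mathcal L_d\varrho_N+z_N\varrho_N=O(d_N+\varepsilon+N^{-1/2})\tag{17}$$

for a scalar $z_N$. Taking the trace shows that $z_N$ can be absorbed into the right side.

On density matrices, define

$$\Psi_0(\varrho)=\operatorname{Tr}\big[(\varrho-\rho_\infty)\rho_\infty^{-1}(\varrho-\rho_\infty)\big].$$

This function is strictly convex and is invariant under the flow $\dot\varrho=-i[X,\varrho]$. Write $\Psi'[\cdot]$ for a directional derivative at $\varrho$. Lemma 1(ii), with $Y^\dagger=\rho_\infty^{-1}(\varrho-\rho_\infty)$, gives $\Psi_0'[\bar{\mathcal L}\varrho]\le-2\mu\Psi_0$.

Along the flow, $\Psi_0'[(\bar{\mathcal L}-\mathcal L_d)\varrho]$ is a trigonometric polynomial in time with zero mean. Integrating it term by term gives a polynomial $\Psi_1(\varrho)$, of degree at most two, with

$$\Psi_1'\big[-i[X,\varrho]\big]=\Psi_0'\big[(\bar{\mathcal L}-\mathcal L_d)\varrho\big].$$

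For large $N$, the function $\Psi=\Psi_0+\Psi_1/r$ is uniformly convex and satisfies

$$\Psi'\big[-ir[X,\varrho]+\mathcal L_d\varrho\big]\le-2\mu\Psi+C/r .$$

Let $\Theta_N=\Psi_0(\varrho_N)+N^{-1/2}\Psi_1(\varrho_N)$, which is a bounded sequence. Convexity and Eq. (17) give, for $N$ larger than some $N_0$,

$$\begin{aligned}\mathcal B\Theta_N&\ge\Psi'[\mathcal B\varrho_N]+cNd_N^2-CN^{-1/2}\\
&\ge2\mu\Theta_N+cNd_N^2-C(d_N+\varepsilon+N^{-1/2})\\
&\ge2\mu\Theta_N-C(\varepsilon+N^{-1/2}).\end{aligned}$$

Compare $\Theta_N$ with $\bar\Theta_N=C_1(\varepsilon+N^{-1/2})+\delta N$, where $\delta>0$. We have $\mathcal BN=-\varepsilon N\le0$. For small $\varepsilon$ and large $N_0$, we also have $\mathcal BN^{-1/2}\le\mu N^{-1/2}$. A large $C_1$ therefore gives $\bar\Theta_{N_0}\ge\Theta_{N_0}$ and

$$\mathcal B(\Theta-\bar\Theta)_N\ge2\mu(\Theta-\bar\Theta)_N\qquad(N>N_0).$$

The difference tends to $-\infty$, and this inequality excludes a positive maximum. Letting $\delta\to0$ proves the first claim.

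The other two claims follow for large $N$ from the first claim and Eq. (16). For the finitely many remaining $N$, note that the stationary weights with $p_{M_0}=1$ and $q\in[\frac12,1]$ form a compact set under blockwise convergence. All their blocks are positive definite, so the bounds are uniform. ∎

*Proof of Theorem 1.* By Eq. (16), stationary weights are summable for $q<1$ and are not summable for $q>1$. For small $\varepsilon\ge0$, Lemma 2 sharpens Eq. (16) to

$$\ln\frac{p_{N+1}}{qp_N}=-\frac\nu N+O\big(N^{-5/4}+\varepsilon^{1/2}/N\big).$$

Define $A$ as the value of $N^\nu q^{-N}p_N$ at $N=\lceil1/\varepsilon\rceil$, or as its limit when $\varepsilon=0$. Summation gives Eq. (6). In particular, at $q=1$ a stationary weight is summable exactly when $\nu>1$.

If there were two steady states, the positive part of their difference would be stationary and would have a kernel. This contradicts positive definiteness. ∎

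We will also use a consequence of Eq. (6):

$$p_N\le CAN^{-\nu}e^{-\varepsilon N/2}\qquad(N\ge1).\tag{18}$$

## V. Decay of Field Correlations

Consider operators $O$ that lower $\hat N$ by one, with blocks $F_N:\mathcal H_N\to\mathcal H_{N-1}$. They form a Hilbert space $\mathfrak H$ under $\langle Y,O\rangle=\operatorname{Tr}(\rho Y^\dagger O)$. By Lemma 2, the squared norm $\|O\|_\rho^2$ is uniformly equivalent to $\sum_Np_N\|F_N\|^2$.

The Heisenberg evolution $T_t$ extends to a contraction semigroup on $\mathfrak H$, by the Schwarz inequality and stationarity. Its adjoint in $\mathfrak H$ is $T_t^*$. The quantum regression formula reads $G(t)=\langle a,T_ta\rangle$.

**Lemma 3.** *For small $\varepsilon\ge0$ and any $O$ with finitely many nonzero blocks, the quantity $\mathcal E=-2\operatorname{Re}\langle O,\mathcal L^\dagger O\rangle$ satisfies*

$$\mathcal E\ge c\sum_{N\ge1}\frac{p_N}N\|F_N\|^2,\qquad \mathcal E\ge c\varepsilon\|O\|_\rho^2 .\tag{19}$$

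*Proof.* Equation (11) gives $\mathcal E=\sum_L\|[L,O]\|_\rho^2$. Let $e_N$ be the sum of the norms of the blocks of these commutators on $\mathcal H_N$ and $\mathcal H_{N-1}$. By Lemma 2, $\sum_Np_Ne_N^2\le C\mathcal E$.

Two of these blocks, belonging to $[a,O]$ and $[a^\dagger,O]$, are

$$Q_N=b_{N-1}F_N-F_{N-1}b_N,\qquad Q_N'=b_{N-1}F_{N-1}-F_Nb_N .$$

They satisfy the exact identity

$$b_{N-1}Q_N+Q_N'b_N=-F_N-[M,F_N].\tag{20}$$

For large $N$, the expression for $Q_N$ gives

$$\|F_N-F_{N-1}\|\le C\big(N^{-1/2}e_N+N^{-1}\|F_N\|\big).$$

For each $k$, a block of $[L_k,O]$ counted in $e_N$ differs from $[L_k,F_N]$ by $O(\|F_N-F_{N-1}\|)$. By Lemma 1(i),

$$\|[M,F_N]\|\le C\sum_k\|[L_k,F_N]\|\le C\big(e_N+\|F_N\|/N\big).$$

Inserting this into Eq. (20), we find for large $N$ that

$$\|F_N\|^2/N+N\|F_N-F_{N-1}\|^2\le Ce_N^2 .\tag{21}$$

The map $a:\mathcal H_N\to\mathcal H_{N-1}$ has a right inverse of norm at most one. Hence $\|F_{N-1}\|\le\sqrt N\|F_N\|+e_N$, which controls the finitely many lower blocks. This proves the first inequality.

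For the second, let $\varepsilon>0$. By Eq. (16), $p_N\le(1-\varepsilon/2)p_{N-1}$ for $N>K_0=\lceil C/\varepsilon\rceil$. For these $N$,

$$p_N\|F_N\|^2\le(1-\varepsilon/4)\,p_{N-1}\|F_{N-1}\|^2+\frac5\varepsilon\,p_N\|F_N-F_{N-1}\|^2 .$$

The first inequality provides $K\in[K_0,2K_0]$ with $p_K\|F_K\|^2\le C\mathcal E$. Summing over $N>K$ and using Eq. (21) gives $\sum_{N>K}p_N\|F_N\|^2\le C\mathcal E/\varepsilon$. The first inequality gives the same bound for $N\le K$. ∎

We next check the domain of the generator by Carleman's argument for Jacobi matrices. In $\mathfrak H$, both $\mathcal L^\dagger$ and its formal adjoint are block tridiagonal, with off-diagonal blocks of norm $O(N)$. Both are dissipative on finite sequences.

Suppose that either operator fixes some $Y\in\mathfrak H$. Pairing the equation with the truncation $Y_{\le K}$ gives

$$\|Y_{\le K}\|_\rho^2\le CK\|Y_K\|_\rho\|Y_{K+1}\|_\rho .$$

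The right side has lower limit zero, because $\sum_K\|Y_K\|_\rho\|Y_{K+1}\|_\rho<\infty$. Thus $Y=0$.

Finite sequences are therefore a core for the generators of both $T_t$ and $T_t^*$. Each domain contains every element of $\mathfrak H$ whose blockwise image lies in $\mathfrak H$. Equation (19) extends to both generators, and both semigroups have norm at most $e^{-c\varepsilon t}$.

The next estimate uses the weak Poincaré method of Röckner and Wang [14].

**Lemma 4.** *Let $\nu>1$, let $\varepsilon\ge0$ be small, and let $O$ have finitely many nonzero blocks. Then*

$$\|T_tO\|_\rho^2+\|T_t^*O\|_\rho^2\le C\|O\|^2(1+t)^{1-\nu}.$$

*Proof.* Both semigroups are uniformly bounded in operator norm. This is immediate for $T_t$. For the adjoint, we use $\rho\,(T_t^*O)^\dagger=e^{t\mathcal L}(\rho O^\dagger)$. By Lemma 2, the real and imaginary parts of $\rho O^\dagger$ lie between $\pm C\|O\|\rho$. Positivity and stationarity preserve these inequalities. Reading off the blocks gives $\|T_t^*O\|\le C\|O\|$.

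Let $E(t)$ be either squared norm, and take $\|O\|=1$. For every $K\ge1$, Eqs. (18) and (19) give

$$E'\le-\frac cK\big(E-CK^{1-\nu}\big).$$

Choose $K=1+ct/\nu$. Then $(K^\nu E)'\le C$, and integration proves the claim. ∎

## VI. Calculation of the Emission Spectrum near the Cavity-Pump Threshold

We prove Theorem 2(a) and (c) together. Introduce a large scale $\ell$, and put $x=N/\ell$, $t=\ell\tau$ and $\eta=\varepsilon\ell$. For part (a), take $\ell=1/\varepsilon$, so that $\eta=1$. For part (c), take $\varepsilon=\eta=0$ and $\tau=1$.

For a function $f(x)$, let $[f]$ be the operator with blocks $f(N/\ell)\mathbb 1$ for $N>M_0$, and zero blocks otherwise.

### A. Equation of motion at large photon number

The limiting equation will be

$$\partial_\tau u=xu''+(1-\nu-\eta x)u'-\frac\Lambda xu .\tag{22}$$

Put $v=e^{-\eta\tau}$ and $\theta=(1-v)/\eta$, with $\theta=\tau$ when $\eta=0$. Since $s^2-\nu s=\Lambda$, substitution verifies the solutions

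$$u_\lambda(\tau,x)=\frac{v^sx^s}{(1+\lambda\theta)^{1+\alpha}}\exp\Big(-\frac{\lambda vx}{1+\lambda\theta}\Big),\qquad\lambda>0 .\tag{23}$$

**Lemma 5.** *For fixed $\lambda$ and $\tau$, as $\ell\to\infty$,*

$$\big\|T_{\ell\tau}[u_\lambda(0,\cdot)]-[u_\lambda(\tau,\cdot)]\big\|_\rho^2=o(A\ell^{1-\nu}).$$

*Proof.* We use the perturbed test function method [15]. For large $N$, the exact Heisenberg generator is

$$\begin{aligned}(\mathcal L^\dagger F)_N={}&i(H_{N-1}F_N-F_NH_N)+\sum_k\Big(L_k^\dagger F_{N+m_k}L_k-\tfrac12\{L_k^\dagger L_k,F_N\}\Big)\\
&+b_{N-1}F_{N-1}b_N-\tfrac12\big(b_{N-1}^2F_N+F_Nb_N^2\big)\\
&+q\Big[b_NF_{N+1}b_{N+1}-\tfrac12\big(b_N^2F_N+F_Nb_{N+1}^2\big)\Big].\end{aligned}\tag{24}$$

Write $O_j$ for a term bounded by $CN^{-j}x^{\operatorname{Re}s}e^{-cx}$, uniformly on the time interval considered. Here the constants may depend on $\lambda$ and $\tau$. Multiplication by $\varepsilon$ or $1/\ell$ turns $O_j$ into $O_{j+1}$, after decreasing $c$.

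Let $f(N)=u_\lambda(t/\ell,N/\ell)$. Its $j$th derivative with respect to $N$ is $O_j$. Consider a sequence $F=f\mathbb 1+\tilde F$, where the $j$th differences of $\tilde F$ are $O_{j+1/2}$ for $j=0,1,2$.

The map $Y\mapsto b_{N-1}Yb_N-\frac12(b_{N-1}^2Y+Yb_N^2)$ multiplies the matrix element between $M=m$ and $M=m'$ by

$$-\tfrac12\big(\sqrt{N-1-m}-\sqrt{N-m'}\big)^2=O(1/N).$$

For $m=m'$ this factor is $-1/(8N)+O(N^{-2})$. Also, $b_{N-1}b_N=N-M-\frac12+O(1/N)$. The last two lines of Eq. (24) therefore equal

$$Nf''+(1-\varepsilon N)f'-\frac f{4N}+O_{3/2}.$$

By Eq. (14), the first line equals

$$(r\mathcal C+\mathcal L_d^\dagger)F-\frac i{2r}\big([Z,F]+XF\big)-Rf'+O_{3/2}.$$

Define

$$Y=\tfrac i2\mathcal L_d^\dagger U_1+\tfrac14\big([Z,U_0]+XU_0\big).$$

Since $U_0$ commutes with $\rho_\infty$, Eq. (13) gives $\langle Y\rangle_\infty=\frac14-\Lambda$. Lemma 1(iii) provides $V_0,W_0\in\ker\mathcal C$ and $V_1,W_1$ such that

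$$\mathcal L_d^\dagger V_0+\mathcal CV_1=\langle Y\rangle_\infty-Y,\qquad \mathcal L_d^\dagger W_0+\mathcal CW_1=R-\nu .$$

For $N>M_0$, take

$$F_N=f\Big[1+\frac i{2r}\Big(U_0+\frac{U_1}r\Big)+\frac1N\Big(V_0+\frac{V_1}r\Big)\Big]+f'\Big(W_0+\frac{W_1}r\Big),$$

and set the lower blocks to zero. The terms of order $f/r$ cancel by Eq. (12). The $U$ terms leave $fY/N$, and the $V$ terms replace $Y$ by its mean. The $W$ terms replace $R$ by $\nu$. Hence

$$(\mathcal L^\dagger F)_N=Nf''+(1-\nu-\varepsilon N)f'-\frac\Lambda Nf+O_{3/2}=\partial_tF_N+O_{3/2}.$$

This bound also holds for the finitely many low blocks, where every term is $O(\ell^{-\operatorname{Re}s})$.

Both $F$ and $\mathcal L^\dagger F$ lie in $\mathfrak H$, so Duhamel's formula applies. Using Eq. (18) and $2s-\nu=\alpha$, we obtain

$$\frac{\|T_tF(0)-F(t)\|_\rho^2}{A\ell^{1-\nu}}\le C\ell^{1-\operatorname{Re}\alpha}\sum_{N\ge1}N^{\operatorname{Re}\alpha-3}e^{-cN/\ell}.$$

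The right side tends to zero because $\operatorname{Re}\alpha>1$. Finally, $\|\tilde F\|_\rho^2\le CA\ell^{-\nu}$, so the correction can be removed at both ends of the time interval. ∎

### B. Cavity spectrum

Introduce the classical Hille–Hardy kernel, here with complex index:

$$k(x,x')=\frac{v^s(xx')^{s-\nu}}{\theta^{1+\alpha}}\,e^{-(x+x')/\theta}\sum_{j\ge0}\frac{(vxx'/\theta^2)^j}{j!\,\Gamma(1+\alpha+j)} .$$

Termwise integration gives

$$\int_0^\infty k(x,x')u_\lambda(0,x')\,dx'=x^{-\nu}e^{-\eta x}u_\lambda(\tau,x).$$

Let $f_1,f_2$ be bounded, piecewise continuous functions with compact support in $(0,\infty)$. We claim that

$$\frac{\langle[f_1],T_{\ell\tau}[f_2]\rangle}{A\ell^{1-\nu}}\to\iint\overline{f_1(x)}\,k(x,x')f_2(x')\,dx\,dx' .\tag{25}$$

If $f_2$ is replaced by a finite combination of the functions $x^se^{-\lambda x}$, this follows from Lemma 5 and the Riemann sums given by Eq. (6). Such combinations are dense in $\mathfrak h=L^2(x^{-\nu}e^{-\eta x}dx)$, by uniqueness of the Laplace transform.

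The approximation error on the left side is controlled by contractivity and the same Riemann sums. On the right side, for $x$ in the support of $f_1$,

$$|k(x,x')|\le Cx'^{\operatorname{Re}s-\nu}e^{-x'/\theta+C\sqrt{x'}} .$$

Since $1/\theta\ge\eta$, the right side is a bounded functional of $f_2\in\mathfrak h$. This proves Eq. (25).

*Proof of Theorem 2.* Fix a small $\delta>0$. Split $a=a_<+a_0+a_>$ according to whether $N/\ell$ lies below, within or above $[\delta,1/\delta]$. Put $\mathcal N=A\ell^{2-\nu}$, and let $T$ denote either $T_{t/2}$ or $T_{t/2}^*$.

Equation (18) gives $\|a_>\|_\rho^2\le o_\delta(1)\mathcal N$, where $o_\delta(1)\to0$ as $\delta\to0$, uniformly for large $\ell$. If $\nu<2$, it also gives $\|a_<\|_\rho^2\le C\delta^{2-\nu}\mathcal N$. If $\nu\ge2$, Lemma 4 and $\|a_<\|^2\le\delta\ell$ instead give $\|Ta_<\|_\rho^2\le C\delta\mathcal N$. The same estimates at $\delta=1$ show that $\|Ta\|_\rho^2\le C\mathcal N$.

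Since $G(t)=\langle T_{t/2}^*a,T_{t/2}a\rangle$, it follows that

$$|G(t)-\langle a_0,T_ta_0\rangle|\le o_\delta(1)\,\mathcal N .$$

The blocks of $a_0$ are $\sqrt{\ell x}\,\mathbb 1+O(\ell^{-1/2})$. Apply Eq. (25), and then let $\delta\to0$. We obtain

$$\frac{G(\ell\tau)}{A\ell^{2-\nu}}\to\iint\sqrt{xx'}\,k(x,x')\,dx\,dx'=\theta^{2-\nu}v^s\sum_{j\ge0}\frac{\Gamma(h+j)^2}{j!\,\Gamma(1+\alpha+j)}\,v^j .\tag{26}$$

Integrating the absolute values term by term gives terms of size $O(j^{1-\nu}v^j)$. The integral thus converges absolutely if $v<1$, and also if $v=1$ and $\nu>2$.

We now use Euler's transformation and Gauss's sum [16]:

$${}_2F_1(a,b;c;v)=(1-v)^{c-a-b}\,{}_2F_1(c-a,c-b;c;v),$$

$${}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)}\qquad\big(\operatorname{Re}(c-a-b)>0\big).$$

Here $1+\alpha-h=s-\frac12$ and $1+\alpha-2h=\nu-2$. For $\eta=1$ we have $\theta=1-v$, and the first identity turns Eq. (26) into Eq. (8). For $\eta=0$ we have $v=\theta=1$, and the second gives Eq. (10). This proves (a) and (c).

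For (b), we need an integrable bound in $\tau$. If $\nu<2$, Lemma 3 gives $|G|\le n_ae^{-c\tau}\le C\mathcal Ne^{-c\tau}$.

If $2\le\nu<3$, choose $\kappa\in(\nu-2,1)$. For $\tau\le1$, split $a$ at $N=t$. Lemma 4 and Eq. (18) give

$$\|Ta\|_\rho^2\le Ct^{2-\nu}+C\sum_{N>t}N^{1-\nu}e^{-\varepsilon N/2}\le C\mathcal N\tau^{-\kappa}.$$

For $\tau>1$, Lemma 3 adds exponential decay. Thus $|G|\le C\mathcal N\tau^{-\kappa}e^{-c\tau}$ for all $\tau>0$.

The convergence in Eq. (8) therefore holds in $L^1(d\tau)$, and the Fourier transforms converge uniformly. We have $\Phi(\tau)=\sum_jw_je^{-(s+j)\tau}$ with $w_j=O(j^{\nu-3})$. Termwise integration is allowed for $\nu<3$ and gives Eq. (9).

For $\nu<2$, Gauss's sum gives $\Phi(0)=\Gamma(2-\nu)$. By Lévy's continuity theorem, the limiting line is a probability density. Scheffé's lemma then gives convergence in $L^1(dy)$. ∎

### C. Fluorescence of the dot

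*Proof of Theorem 3.* Put $x=\varepsilon N$ and $t=\sqrt\varepsilon\,\tau$. For a smooth function $\phi$ with compact support in $(0,\infty)$, take

$$F_N(t)=\phi(x)\,e^{i\tau\sqrt xX}\sigma_ie^{-i\tau\sqrt xX}.$$

Then $\partial_tF_N=r\mathcal CF_N$, and Eq. (24) gives $\mathcal L^\dagger F-\partial_tF=O(1)$ in operator norm. Over the time $t$, the accumulated error is $O(\sqrt\varepsilon)$.

By Eq. (6), $x$ has the stated limiting distribution, so the cutoff $\phi$ can be removed by contractivity. By Lemma 2, the limit of $\langle\sigma_i^\dagger(0)\sigma_i(t)\rangle$ is the average over $x$ of

$$\big\langle\sigma_i^\dagger e^{i\tau\sqrt xX}\sigma_ie^{-i\tau\sqrt xX}\big\rangle_\infty=
\begin{cases}\frac12\cos^2(g_i\sqrt x\,\tau)&\text{(two-exciton)},\\[4pt]
\dfrac{n_Bg_i^2\cos^2(g\sqrt x\,\tau)+n_D(g^2-g_i^2)\cos(g\sqrt x\,\tau)}{g^2}&\text{(V-type)}.\end{cases}$$

After normalization, this average is the characteristic function of $\xi\sqrt x$. Lévy's theorem completes the proof. ∎

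### D. Dependence on pumping and interference

We now restore $\gamma_a$ and compare with Ref. [5].

**Above threshold.** Figure 6(c,d) of Ref. [5] uses $\gamma_a=0.3g_1$ with $P_a=g_1$ and $P_a=10g_1$. By Theorem 1, no steady state exists at these values. The valleys plotted there are therefore not features of a stationary spectrum.

**Below threshold.** The three poles of Ref. [5] keep nonzero widths as $\Gamma_a\to0$. Indeed, the regression matrix used there remains strictly damped on the exciton components, and the purely photonic vector is not an eigenvector. In contrast, the poles in Eq. (9) have half-widths $\Gamma_a(\operatorname{Re}s+j)$ and common center $\omega_a+\Gamma_a\operatorname{Im}s$. There are infinitely many of them unless $s=\frac12$.

For the parameters of Fig. 2 of Ref. [5], Eq. (4) gives $\nu=1/6$ and $\operatorname{Re}s\approx4.3$. As $P_a\uparrow\gamma_a$, all the cavity power thus collects in one line. Its slowest pole has half-width about $4.3\,\Gamma_a$, compared with $\Gamma_a/2$ for an empty cavity.

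**At threshold.** For $2<\nu<3$, Eq. (10) gives a singular line. A Lorentzian filter of half-width $\Gamma_f$ [17] replaces $-i(\omega-\omega_a)$ in Eq. (3) by $z=\Gamma_f-i(\omega-\omega_a)$. Let $z\to0$ with $|\omega-\omega_a|/\Gamma_f$ bounded. Rescaling time and using dominated convergence gives

$$S_a^{\Gamma_f}(\omega)=\frac{A\,\Gamma(3-\nu)}{\pi n_a\gamma_a}\operatorname{Re}\big[\mathcal K\,(z/\gamma_a)^{\nu-3}\big]+o(|z|^{\nu-3}).$$

For $\nu>3$, $G$ is integrable and the spectrum at threshold is bounded.

**Interference.** Equation (4) does not contain $\beta$. Interference therefore has no effect on the limiting line shape of the two-exciton dot. For a symmetric V-type dot, with $g_1=g_2$, $\gamma_i=\gamma$ and $P_i=P$, Eq. (5) instead gives

$$\nu=\frac{(1-\beta)\gamma\,[(1+\beta)\gamma-P]}{\gamma_a\,[2(1-\beta)\gamma+P]} .$$

Take $\gamma=2\gamma_a$ and $P=\gamma_a/10$. Then $\nu=38/41$ at $\beta=0$, and $\nu=29/21$ at $\beta=\frac12$. In this example, interference alone creates a steady state at threshold.

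**Dot fluorescence.** The sidebands in Theorem 3 move outward as $\varepsilon^{-1/2}$ and follow the distribution of the field amplitude. At $\nu=0$, this is the familiar averaging of the Mollow sidebands over a chaotic field [18].

## VII. Conclusion

We have determined, for all positive pump rates, when the three-level dot and its cavity have a steady state. Near the cavity-pump threshold, we have replaced the three-pole approximation by a closed-form limit of the full master equation. The emission line is fixed by the saturated absorption $\nu$ and the phase constant $\Lambda$. At threshold, the dot can stabilize a cavity with no net loss, and for $\nu>2$ the field then loses coherence as a power of time.

The line shapes are asymptotic statements about Eq. (2), and they do not give a closed form at moderate cavity pumping. They also rely on the linear pump in that equation. Saturation of a physical pump reservoir would eventually cut off the power laws.

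## Appendix A: Steady-State Values for the Saturated Dot

We verify the formulas for $\rho_\infty$ and Eqs. (12) and (13), with $\gamma_a=1$. Since $\rho_\infty$ commutes with $X$, its stationarity under $\bar{\mathcal L}$ means $\Pi\mathcal L_d\rho_\infty=0$.

**Two-exciton dot.** Write $\sigma_i=(\sigma_i^x-i\sigma_i^y)/2$ and $\Gamma_i=\gamma_i+P_i$, and let $i'$ denote the other exciton. Then $X=\sum_ig_i\sigma_i^x$, and

$$\mathcal L_d\rho_\infty=\tfrac14\sum_i(P_i-\gamma_i)\sigma_i^z,\qquad 
\mathcal L_d^\dagger\sigma_i^x=-\tfrac12\Gamma_i\sigma_i^x-\Delta_i\sigma_i^y+\tfrac12\gamma_{12}\sigma_i^z\sigma_{i'}^x .$$

The first expression is annihilated by $\Pi$. Using $\mathcal C\sigma_i^z=2g_i\sigma_i^y$ and $\mathcal C\sigma_i^y=-2g_i\sigma_i^z$, we solve Eq. (12) by

$$U_0=-\sum_i\frac{2g_i}{\Gamma_i}\sigma_i^x,\qquad U_1=-\sum_i\frac1{\Gamma_i}\Big(\Delta_i\sigma_i^z+\tfrac12\gamma_{12}\sigma_i^y\sigma_{i'}^x\Big).$$

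It follows that

$$\langle R\rangle_\infty=\tfrac12\sum_i(\gamma_i-P_i),\qquad \langle XU_0\rangle_\infty=-\sum_i\frac{2g_i^2}{\Gamma_i},\qquad \langle\mathcal L_d^\dagger U_1\rangle_\infty=\sum_i\frac{\Delta_i(\gamma_i-P_i)}{\Gamma_i}.$$

These values give Eq. (4).

**V-type dot.** Here $X=g(|0\rangle\langle B|+|B\rangle\langle0|)$. The matrix $\Xi=\mathcal L_d\rho_\infty$ has entries

$$\Xi_{00}=-\Xi_{BB}=n_B(\gamma_B-P_B),\qquad \Xi_{DD}=n_BP_D-n_D\gamma_D=0,$$

$$\Xi_{DB}=\overline{\Xi_{BD}}=n_BP_{BD}-\tfrac12\gamma_{BD}(n_B+n_D)-i\Delta_{BD}(n_B-n_D).$$

All other entries vanish. Hence $\Pi\Xi=0$ and $\langle R\rangle_\infty=\Xi_{00}$.

With $\zeta=\frac12\gamma_{BD}+i\Delta_{BD}$, we have

$$\mathcal L_d^\dagger|0\rangle\langle B|=-\big(\tfrac12\Gamma_B+i\Delta_B\big)|0\rangle\langle B|-\zeta|0\rangle\langle D| .$$

Also, $\mathcal C|B\rangle\langle B|=ig(|0\rangle\langle B|-|B\rangle\langle0|)$ and $\mathcal C|B\rangle\langle D|=ig|0\rangle\langle D|$. Equation (12) is therefore solved by

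$$U_0=-\frac{2X}{\Gamma_B},\qquad U_1=\frac2{\Gamma_B}\Big(-\Delta_B|B\rangle\langle B|+i\zeta|B\rangle\langle D|-i\bar\zeta|D\rangle\langle B|\Big).$$

Consequently, $\langle XU_0\rangle_\infty=-4g^2n_B/\Gamma_B$, and

$$\langle\mathcal L_d^\dagger U_1\rangle_\infty=\operatorname{Tr}(\Xi U_1)=\frac{2n_B}{\Gamma_B}\Big[\Delta_B(\gamma_B-P_B)+2\Delta_{BD}(\gamma_{BD}-P_{BD})\Big].$$

These values give Eq. (5).
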